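\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Mat}{{\mathrm{Mat}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\Ebold}{{\mathbf{E}}}
\newcommand{\Ibold}{{\mathbf{I}}}
\newcommand{\jbold}{{\mathbf{j}}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\normnc}[1]{\left[\!\left[#1\right]\!\right]}
\DeclareMathOperator{\trace}{tr}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Lemma}[subsubsection]{Lemma}

\title[A short proof of asymptotic liberation]
{A short proof of the Anderson--Farrell theorem on asymptotic liberation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson and Farrell showed that random $N$-by-$N$ unitary matrices are
asymptotically liberating, and so create asymptotic freeness by conjugation,
whenever their pairwise quotients have entries of size $N^{-1/2}$ and a joint
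law invariant under signed permutations. We give a short self-contained proof,
with an explicit constant. Once a few spare coordinates have been adjoined,
every troublesome term in the expansion of the trace equals its own negative,
and the Cauchy--Schwarz inequality controls the other terms. The same device
shows that invariance under unsigned permutations is already enough.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Voiculescu \cite{Voiculescu} says that large deterministic
matrices become asymptotically free when they are conjugated by independent
Haar unitaries. Anderson and Farrell \cite{AF} found that much less randomness
will do. They isolated a trace estimate, called \emph{asymptotic liberation},
which implies asymptotic freeness. Their main theorem
\cite[Theorem 2.8]{AF} deduces this estimate from a moment bound on matrix
entries together with invariance under signed permutations. It applies, for
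instance, to a discrete Fourier transform matrix conjugated by one random
signed permutation. Our purpose is to prove that theorem in full by a simpler
argument. (See Theorem \ref{Theorem:Main} below.)

We know of two earlier proofs. Both expand a trace as a sum over tuples of
indices, and both have to extract cancellation from the diagonal entries of
matrices of trace zero. The proof in \cite{AF} obtains the cancellation by
M\"obius inversion in the lattice of set partitions. It then compares what is
left with moments of quadratic forms in ``Fibonacci'' random variables, and
bounds these by an inequality of Whittle \cite{Whittle}.

The second proof, due to V\'azquez-Becerra \cite[Lemma 6]{VB}, covers higher
cumulants as well. It also works in the lattice of set partitions, where it
converts the trace into a combination of sums attached to graphs of matrices.
Its main analytic input is the estimate for such sums in the paper of Mingo and
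Speicher \cite{MS}.

The proof given here needs no M\"obius inversion and neither of the estimates
just cited. It rests on the following observation. Regard an $N$-by-$N$ matrix
$A$ of trace zero as the corner of a larger matrix, and let $k>N$ be a spare
index. In terms of matrix units,
\begin{equation}\label{equation:Idea}
A=\sum_{\alpha,\beta=1}^N A(\alpha,\beta)
\left(E_{\alpha\beta}-\delta_{\alpha\beta}E_{kk}\right).
\end{equation}
Each matrix in parentheses is negated by a very simple signed permutation:
by changing the sign of the coordinate $\alpha$ or $\beta$ if
$\alpha\neq\beta$, and by exchanging the coordinates $\alpha$ and $k$ if
$\alpha=\beta$. If every matrix in the trace is expanded in this way, each with
a spare index of its own, the troublesome terms vanish one by one. The others
can be summed in absolute value, by means of ordinary traces of products of
matrices. The only inequalities involved are those of H\"older and
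Cauchy--Schwarz.

Several ingredients are borrowed. The reduction to a deterministic estimate in
Hilbert--Schmidt norms is that of \cite[\S4]{AF}, and the troublesome terms are
the ones identified there. The conversion of a sum along a pairing into a
product of traces is the standard computation that accompanies Wick's formula.
Subtracting a fresh copy and then exchanging it with the original is
reminiscent of symmetrization by a second sample, as in \cite{VC}. Our
contribution is the use of \eqref{equation:Idea}, and the resulting reduction
to pairings.

A variant of \eqref{equation:Idea} shows that the signs can be dropped from the
invariance hypothesis. (See Theorem \ref{Theorem:Unsigned} below.) We have not
found this statement in the literature. The case of a Hadamard matrix acting on
\emph{diagonal} matrices is noted in \cite[\S3.10.3]{AF}. A related result is
that of Gorini, Jones, Kunisky and Pesenti \cite{GJKP}: real symmetric
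orthogonal matrices with entries of size at most $N^{-1/2+o(1)}$, once
compressed to the orthogonal complement of the constant vectors, have a
universal traffic distribution. We use the same compression.

The paper is arranged as follows. In \S\ref{section:Formulation} we state the
two theorems, and in \S\ref{section:Application} we give an application. In
\S\ref{section:Reduction} we reduce Theorem \ref{Theorem:Main} to a
combinatorial estimate, which we prove in \S\ref{section:Proof}. These two
sections contain the entire proof of the Anderson--Farrell theorem. In
\S\ref{section:Unsigned} we remove the signs, and
\S\ref{section:Conclusion} consists of two closing remarks.

\section{Formulation of the main result}\label{section:Formulation}

\subsection{Matrix notation}
We keep most of the notation of \cite{AF}. Put
$\langle N\rangle=\{1,\dots,N\}$. We write $\Mat_N$ for the complex
$N$-by-$N$ matrices and $\Ibold_N$ for the identity. A matrix $A\in\Mat_N$ has
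entries $A(\alpha,\beta)$, unnormalized trace $\trace A$, operator norm
$\normnc{A}$ and Hilbert--Schmidt norm
$$\normnc{A}_2=\Big(\sum_{\alpha,\beta}|A(\alpha,\beta)|^2\Big)^{1/2}
\leq\sqrt{N}\normnc{A}.$$
The standard basis vectors are $e_1,\dots,e_N$, and the matrix units are
$E_{\alpha\beta}=e_\alpha e_\beta^*$. A \emph{signed permutation matrix} is the
product of a permutation matrix and a diagonal matrix with diagonal entries
$\pm1$. For a complex random variable $Z$ we write
$\norm{Z}_p=(\Ebold|Z|^p)^{1/p}$.

\subsection{Asymptotic liberation}\label{subsection:Liberation}
Fix a finite set $I$. For every $N\geq1$ let $\{U_i^{(N)}\}_{i\in I}$ be random
unitary matrices in $\Mat_N$ on a common probability space. They need not be
independent. Following \cite{AF}, we call this sequence of families
\emph{asymptotically liberating} if, whenever $i_1,\dots,i_\ell\in I$ satisfy
\begin{equation}\label{equation:Alternating}
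\ell\geq2,\quad i_1\neq i_2,\quad\dots,\quad i_{\ell-1}\neq i_\ell,
\quad i_\ell\neq i_1,
\end{equation}
there is a constant $c=c(i_1,\dots,i_\ell)$ such that
\begin{equation}\label{equation:Liberation}
\left|\Ebold\trace\left(U_{i_1}^{(N)}A_1U_{i_1}^{(N)*}\cdots
U_{i_\ell}^{(N)}A_\ell U_{i_\ell}^{(N)*}\right)\right|
\leq c\normnc{A_1}\cdots\normnc{A_\ell}
\end{equation}
for every $N$ and all deterministic $A_1,\dots,A_\ell\in\Mat_N$ of trace zero.
We abbreviate $U_{ii'}^{(N)}=U_i^{(N)*}U_{i'}^{(N)}$.

Apart from the value of the constant, the following is
\cite[Theorem 2.8]{AF}.

\begin{Theorem}[Anderson--Farrell]\label{Theorem:Main}
In the setting of \S\ref{subsection:Liberation}, suppose that for every $N$ and
every deterministic signed permutation matrix $W\in\Mat_N$ there is an equality
of joint laws
\begin{equation}\label{equation:Hyp1}
\left\{W^*U_{ii'}^{(N)}W\right\}_{i\neq i'}\stackrel{d}{=}
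\left\{U_{ii'}^{(N)}\right\}_{i\neq i'},
\end{equation}
and that for every positive integer $\ell$
\begin{equation}\label{equation:Hyp2}
K_\ell:=\sup_{N\geq1}\;\max_{i\neq i'}\;\max_{\alpha,\beta\in\langle N\rangle}
\sqrt{N}\norm{U_{ii'}^{(N)}(\alpha,\beta)}_\ell<\infty.
\end{equation}
Then $\{\{U_i^{(N)}\}_{i\in I}\}_{N=1}^\infty$ is asymptotically liberating.
In \eqref{equation:Liberation} one may take
$$c=\frac{(2\ell)!}{\ell!}\,K_\ell^\ell.$$
\end{Theorem}

The method also gives the following strengthening.

\begin{Theorem}\label{Theorem:Unsigned}
Suppose that \eqref{equation:Hyp2} holds, and that \eqref{equation:Hyp1} holds
merely for unsigned permutation matrices $W$. Then
$\{\{U_i^{(N)}\}_{i\in I}\}_{N=1}^\infty$ is still asymptotically liberating,
with $c=(16\ell^2K_\ell)^\ell+3\cdot2^\ell$.
\end{Theorem}

\section{Application to Hadamard matrices}\label{section:Application}

A matrix $H\in\Mat_N$ is a \emph{complex Hadamard matrix} if its entries have
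modulus one and $H/\sqrt{N}$ is unitary. In \cite[\S3]{AF} a substitute for a
Haar unitary is built from such a matrix and a random signed permutation, and
less random substitutes are asked for. Theorem \ref{Theorem:Unsigned} provides
one.

\begin{Corollary}\label{Corollary:Hadamard}
For each $N$ let $H^{(N)}\in\Mat_N$ be a deterministic complex Hadamard matrix,
let $P^{(N)}\in\Mat_N$ be a uniformly distributed permutation matrix, and put
$U^{(N)}=N^{-1/2}P^{(N)*}H^{(N)}P^{(N)}$. Then
$\{\{\Ibold_N,U^{(N)}\}\}_{N=1}^\infty$ is asymptotically liberating.
\end{Corollary}

\begin{proof}
The two quotients are $U^{(N)}$ and $U^{(N)*}$. Their entries have modulus
$N^{-1/2}$, so $K_\ell=1$. For a permutation matrix $W$ we have
$P^{(N)}W\stackrel{d}{=}P^{(N)}$, which gives \eqref{equation:Hyp1}.
Theorem \ref{Theorem:Unsigned} therefore applies.
\end{proof}

\section{Reduction of Theorem \ref{Theorem:Main} to a combinatorial estimate}
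\label{section:Reduction}

\subsection{Invariant forms}\label{subsection:Forms}
An $\ell$-linear form $\Phi:\Mat_N^\ell\rightarrow\CC$ is determined by its
\emph{coefficients}
$$F(\jbold)=\Phi(E_{j_1j_2},\dots,E_{j_{2\ell-1}j_{2\ell}}),\qquad
\jbold=(j_1,\dots,j_{2\ell})\in\langle N\rangle^{2\ell}.$$
Put $|\Phi|_\infty=\max_\jbold|F(\jbold)|$. We call $\Phi$ \emph{invariant} if
\begin{equation}\label{equation:Invariant}
\Phi(WA_1W^*,\dots,WA_\ell W^*)=\Phi(A_1,\dots,A_\ell)
\end{equation}
for all $A_1,\dots,A_\ell\in\Mat_N$ and all signed permutation matrices $W$.
Testing \eqref{equation:Invariant} on matrix units, first for permutations and
then for sign changes, shows that it is equivalent to the following two
conditions.
\begin{itemize}
\item[(a)] $F(\jbold)$ depends only on the \emph{pattern} of $\jbold$, that is,
on which entries of $\jbold$ are equal to which.
\item[(b)] $F(\jbold)=0$ if some value occurs in $\jbold$ an odd number of
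times.
\end{itemize}

\begin{Theorem}\label{Theorem:Estimate}
Let $\Phi$ be an invariant $\ell$-linear form on $\Mat_N$. If
$A_1,\dots,A_\ell\in\Mat_N$ have trace zero, then
$$|\Phi(A_1,\dots,A_\ell)|\leq\frac{(2\ell)!}{\ell!}\,|\Phi|_\infty
\prod_{\lambda=1}^\ell\normnc{A_\lambda}_2.$$
\end{Theorem}

\noindent Up to the constant, this is the case of \cite[Theorem 4.2]{AF} that
is used in that paper. We prove it from scratch in \S\ref{section:Proof}.

\subsection{Derivation of Theorem \ref{Theorem:Main} from
Theorem \ref{Theorem:Estimate}}\label{subsection:Derivation}
Fix $N$ and indices satisfying \eqref{equation:Alternating}. Put
$V_\lambda=U^{(N)}_{i_\lambda i_{\lambda+1}}$, where $i_{\ell+1}=i_1$. The
expectation in \eqref{equation:Liberation} equals
\begin{equation}\label{equation:Phi}
\Phi(A_1,\dots,A_\ell)=\Ebold\trace(A_1V_1\cdots A_\ell V_\ell).
\end{equation}
Replacing every $A_\lambda$ by $WA_\lambda W^*$ has the same effect on the
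trace as replacing every $V_\lambda$ by $W^*V_\lambda W$. Thus $\Phi$ is
invariant by \eqref{equation:Hyp1}. Its coefficients are
$$F(\jbold)=\Ebold\,V_1(j_2,j_3)V_2(j_4,j_5)\cdots V_\ell(j_{2\ell},j_1),$$
so H\"older's inequality and \eqref{equation:Hyp2} give
\begin{equation}\label{equation:Holder}
|\Phi|_\infty\leq K_\ell^\ell N^{-\ell/2}.
\end{equation}
Since $\normnc{A_\lambda}_2\leq\sqrt{N}\normnc{A_\lambda}$,
Theorem \ref{Theorem:Estimate} yields \eqref{equation:Liberation} with the
stated constant. \qed

\section{Proof of Theorem \ref{Theorem:Estimate}}\label{section:Proof}

Write $A(\jbold)=\prod_{\lambda=1}^\ell A_\lambda(j_{2\lambda-1},j_{2\lambda})$.
We refer to the sets $\{1,2\},\dots,\{2\ell-1,2\ell\}$ as \emph{slots}. A
partition of $\langle2\ell\rangle$ into pairs is an \emph{admissible pairing}
if none of its pairs is a slot. A tuple $\jbold$ \emph{respects} a pairing if
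$j_p=j_q$ for each of its pairs $\{p,q\}$.

\subsection{Spare coordinates}\label{subsection:Spare}
Regard $\Mat_N$ as the upper left corner of $\Mat_{N+\ell}$. For
$\jbold\in\langle N+\ell\rangle^{2\ell}$, let $F(\jbold)$ be the common value
of $F$ on the tuples in $\langle N\rangle^{2\ell}$ that have the same pattern
as $\jbold$, or $0$ if there are no such tuples. Conditions (a) and (b) still
hold. Thus $\Phi$ extends to an invariant form on $\Mat_{N+\ell}$, again
denoted by $\Phi$, with the same value of $|\Phi|_\infty$.

For $\lambda\in\langle\ell\rangle$ and $\alpha,\beta\in\langle N\rangle$ put
$$B^\lambda_{\alpha\beta}=E_{\alpha\beta}
-\delta_{\alpha\beta}E_{N+\lambda,N+\lambda}.$$
Because $\trace A_\lambda=0$, we have
$A_\lambda=\sum_{\alpha,\beta\in\langle N\rangle}
A_\lambda(\alpha,\beta)B^\lambda_{\alpha\beta}$. By multilinearity,
\begin{equation}\label{equation:Expansion}
\Phi(A_1,\dots,A_\ell)=\sum_{\jbold\in\langle N\rangle^{2\ell}}
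G(\jbold)A(\jbold),\qquad
G(\jbold):=\Phi\big(B^1_{j_1j_2},\dots,B^\ell_{j_{2\ell-1}j_{2\ell}}\big),
\end{equation}
and $|G(\jbold)|\leq2^\ell|\Phi|_\infty$.

\subsection{The vanishing terms}

\begin{Lemma}\label{Lemma:Vanishing}
If $G(\jbold)\neq0$, then $\jbold$ respects an admissible pairing.
\end{Lemma}

\begin{proof}
Let $v$ be a value occurring in $\jbold$, and let $S=\{p\mid j_p=v\}$. It is
enough to split each such set $S$ into pairs that are not slots.

Conjugation by the sign change $e_v\mapsto-e_v$ multiplies
$B^\lambda_{\alpha\beta}$ by $(-1)^{\delta_{\alpha v}+\delta_{\beta v}}$.
Invariance gives $G(\jbold)=(-1)^{|S|}G(\jbold)$, so $|S|$ is even.

Suppose that $S$ is the slot $\{2\lambda-1,2\lambda\}$. Conjugation by the
transposition of $v$ and $N+\lambda$ then negates the $\lambda$th argument
$E_{vv}-E_{N+\lambda,N+\lambda}$ in the definition of $G(\jbold)$. It fixes the
other arguments, since they involve neither index. Invariance gives
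$G(\jbold)=-G(\jbold)$, a contradiction. So $S$ is not a slot.

Now write $S=\{p_1<\dots<p_{2k}\}$ and pair $p_r$ with $p_{r+k}$ for
$r=1,\dots,k$. If $k=1$, the only pair is $S$. If $k\geq2$, no pair consists of
consecutive integers. In neither case is a pair a slot.
\end{proof}

\subsection{Completion of the proof}\label{subsection:Completion}
By \eqref{equation:Expansion} and Lemma \ref{Lemma:Vanishing},
$$|\Phi(A_1,\dots,A_\ell)|\leq2^\ell|\Phi|_\infty
\sum_{\pi\text{ admissible}}\;\;\sum_{\jbold\text{ respects }\pi}|A(\jbold)|.$$
There are $(2\ell)!/(2^\ell\ell!)$ pairings in all, so it remains to bound each
inner sum by $\prod_\lambda\normnc{A_\lambda}_2$.

Every point of $\langle2\ell\rangle$ lies in one slot and in one pair of $\pi$.
Following slots and pairs alternately, we divide the slots into cycles. Each
cycle has at least two slots because $\pi$ is admissible. The inner sum has one
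free variable for each pair of $\pi$, and it factors over the cycles. A cycle
through the slots numbered $\lambda_1,\dots,\lambda_k$ contributes
$$\sum_{x_1,\dots,x_k\in\langle N\rangle}
C_1(x_1,x_2)\cdots C_k(x_k,x_1)=\trace(C_1\cdots C_k),$$
where $C_r$ is the matrix with entries $|A_{\lambda_r}(\alpha,\beta)|$ or its
transpose. In either case $\normnc{C_r}_2=\normnc{A_{\lambda_r}}_2$. By
Cauchy--Schwarz, both $|\trace(CD)|$ and $\normnc{CD}_2$ are at most
$\normnc{C}_2\normnc{D}_2$ for any $C,D\in\Mat_N$. Since $k\geq2$, it follows
that
$$\trace(C_1\cdots C_k)\leq\normnc{C_1}_2\normnc{C_2\cdots C_k}_2
\leq\prod_{r=1}^k\normnc{A_{\lambda_r}}_2.$$
Multiplying over the cycles proves Theorem \ref{Theorem:Estimate}, and hence
Theorem \ref{Theorem:Main}. \qed

\section{Proof of Theorem \ref{Theorem:Unsigned}}\label{section:Unsigned}

Nothing in this section is needed for Theorem \ref{Theorem:Main}. Sign changes
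are no longer available, so we replace them by transpositions with further
spare coordinates.

\subsection{A substitute for pairings}
Call $\jbold\in\langle N\rangle^{2\ell}$ \emph{linked} if every value occurring
in it occurs in at least two different slots. The next lemma is, up to the
constant, \cite[Proposition 5.4]{AF}, where it is traced to
\cite[Lemma 3.4]{Yin}. We derive it from a special case of Finner's inequality
\cite{Finner}, whose standard proof we include.

\begin{Lemma}\label{Lemma:Linked}
For all $A_1,\dots,A_\ell\in\Mat_N$ we have
$$\sum_{\jbold\text{ linked}}|A(\jbold)|
\leq\ell^{2\ell}\prod_{\lambda=1}^\ell\normnc{A_\lambda}_2.$$
\end{Lemma}

\begin{proof}
Let $x_1,\dots,x_m$ range over $\langle N\rangle$. For
$\lambda\in\langle\ell\rangle$ let $f_\lambda\geq0$ be a function of the
variables $x_s$ with $s$ in a set $S_\lambda\subset\langle m\rangle$. We claim
that if every $s\in\langle m\rangle$ belongs to $S_\lambda$ for at least two
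values of $\lambda$, then
\begin{equation}\label{equation:Finner}
\sum_{x_1,\dots,x_m}\prod_{\lambda=1}^\ell f_\lambda\leq
\prod_{\lambda=1}^\ell
\Big(\sum_{(x_s)_{s\in S_\lambda}}f_\lambda^2\Big)^{1/2}.
\end{equation}
For $m=0$ the two sides are equal. For $k\geq2$ nonnegative functions of one
variable we have $\sum g_1\cdots g_k\leq\prod_r(\sum g_r^2)^{1/2}$, by
Cauchy--Schwarz for the first two factors and the bound
$\max g_r\leq(\sum g_r^2)^{1/2}$ for the others. Apply this to the sum over
$x_m$. Each $f_\lambda$ with $m\in S_\lambda$ is replaced by
$(\sum_{x_m}f_\lambda^2)^{1/2}$, which removes the variable $x_m$ and does not
alter the right side of \eqref{equation:Finner}. The claim follows by induction
on $m$.

A linked tuple takes at most $\ell$ distinct values, so linked tuples have at
most $\ell^{2\ell}$ patterns. Fix one pattern, call its distinct values
$x_1,\dots,x_m$, and enlarge the sum by allowing them to coincide. Then
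\eqref{equation:Finner} applies, with each $f_\lambda$ of the form
$|A_\lambda(x_s,x_t)|$. Whether or not $s=t$, the corresponding factor on the
right is at most $\normnc{A_\lambda}_2$.
\end{proof}

\subsection{Balanced matrices}
Call a matrix \emph{balanced} if its trace, its row sums and its column sums
all vanish.

\begin{Lemma}\label{Lemma:Balanced}
Let $\Phi$ be an $\ell$-linear form on $\Mat_N$ satisfying
\eqref{equation:Invariant} for all unsigned permutation matrices $W$. If
$A_1,\dots,A_\ell\in\Mat_N$ are balanced, then
$$|\Phi(A_1,\dots,A_\ell)|\leq(8\ell^2)^\ell|\Phi|_\infty
\prod_{\lambda=1}^\ell\normnc{A_\lambda}_2.$$
\end{Lemma}

\begin{proof}
The hypothesis on $\Phi$ is equivalent to condition (a) of
\S\ref{subsection:Forms}. As in \S\ref{subsection:Spare}, extend $\Phi$ to
$\Mat_{N+3\ell}$, preserving (a) and $|\Phi|_\infty$. Name the new indices
$a_\lambda,b_\lambda,c_\lambda$ for $\lambda\in\langle\ell\rangle$, and this
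time put
$$B^\lambda_{\alpha\beta}
=(e_\alpha-e_{a_\lambda})(e_\beta-e_{b_\lambda})^*
-\delta_{\alpha\beta}(e_{c_\lambda}-e_{a_\lambda})
(e_{c_\lambda}-e_{b_\lambda})^*.$$
Because $A_\lambda$ is balanced, we again have
$A_\lambda=\sum_{\alpha,\beta\in\langle N\rangle}
A_\lambda(\alpha,\beta)B^\lambda_{\alpha\beta}$. Thus
\eqref{equation:Expansion} holds, now with
$|G(\jbold)|\leq8^\ell|\Phi|_\infty$.

Suppose that $\jbold$ is not linked. Then some value $v$ occurs in just one
slot, say the $\lambda$th. Write
$(\alpha,\beta)=(j_{2\lambda-1},j_{2\lambda})$ and transpose $v$ with
$$a_\lambda\;\text{ if }v=\alpha\neq\beta,\qquad
b_\lambda\;\text{ if }v=\beta\neq\alpha,\qquad
c_\lambda\;\text{ if }v=\alpha=\beta.$$
Conjugation by this transposition negates $B^\lambda_{\alpha\beta}$ and fixes
the other arguments in the definition of $G(\jbold)$. Hence $G(\jbold)=0$.
Lemma \ref{Lemma:Linked} bounds the remaining terms.
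\end{proof}

\subsection{Completion of the proof}
Let $\Phi$ be the form \eqref{equation:Phi}. The argument of
\S\ref{subsection:Derivation} shows that it satisfies \eqref{equation:Holder}
and the hypothesis of Lemma \ref{Lemma:Balanced}. Let $A_1,\dots,A_\ell$ have
trace zero. By homogeneity we may assume that $\normnc{A_\lambda}\leq1$. We may
also assume that $N\geq2$, since otherwise the $A_\lambda$ vanish. Put
$$u=\frac{e_1+\dots+e_N}{\sqrt{N}},\qquad Q=\Ibold_N-uu^*,\qquad
A_\lambda'=QA_\lambda Q+\frac{u^*A_\lambda u}{N-1}\,Q.$$
Since $Qu=0$, $\trace Q=N-1$ and $\trace(QA_\lambda Q)=-u^*A_\lambda u$, the
matrix $A'_\lambda$ is balanced. Moreover $\normnc{A_\lambda'}\leq2$. Thus
Lemma \ref{Lemma:Balanced} and \eqref{equation:Holder} give
$$|\Phi(A_1',\dots,A_\ell')|\leq(16\ell^2K_\ell)^\ell.$$

To return to the original matrices, write
$$A_\lambda-A_\lambda'=uu^*A_\lambda+QA_\lambda uu^*
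-\frac{u^*A_\lambda u}{N-1}\,Q.$$
Each of the three terms on the right has trace norm at most $1$, so
$$|\trace((A_\lambda-A'_\lambda)X)|\leq3\normnc{X}
\qquad\text{for all }X\in\Mat_N.$$
In \eqref{equation:Phi}, replace $A_\lambda$ by $A_\lambda'$ successively for
$\lambda=1,\dots,\ell$. As $V_1,\dots,V_\ell$ are unitary, the $\lambda$th
replacement changes the trace by at most $3\cdot2^{\lambda-1}$. Therefore
$$|\Phi(A_1,\dots,A_\ell)|\leq(16\ell^2K_\ell)^\ell+3\cdot2^\ell,$$
which proves Theorem \ref{Theorem:Unsigned}. \qed

\section{Concluding remarks}\label{section:Conclusion}

Theorem \ref{Theorem:Estimate} handles several traces as easily as one. Assume
the hypotheses of Theorem \ref{Theorem:Main}. Let $Z_1,\dots,Z_r$ be random
traces of the kind appearing in \eqref{equation:Liberation}, each satisfying
\eqref{equation:Alternating}, which together involve the trace-zero matrices
$A_1,\dots,A_n$. Then $\Ebold(Z_1\cdots Z_r)$ is the value at
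$(A_1,\dots,A_n)$ of an invariant $n$-linear form whose coefficients are
expectations of products of $n$ entries of the matrices $U_{ii'}^{(N)}$.
Exactly as in \S\ref{subsection:Derivation},
$$|\Ebold(Z_1\cdots Z_r)|\leq\frac{(2n)!}{n!}\,K_n^n
\normnc{A_1}\cdots\normnc{A_n}.$$
By the formula expressing joint cumulants through joint moments, this also
recovers the cumulant bound of \cite[Lemma 6]{VB}.

Finally, little is lost by taking absolute values in
\S\ref{subsection:Completion}. Let $d_\ell$ be the number of admissible
pairings of $\langle2\ell\rangle$. The proof actually gives
Theorem \ref{Theorem:Estimate} with the constant $2^\ell d_\ell$, and no
constant smaller than $d_\ell$ works for all $N$. To see this, let
$F(\jbold)=1$ when every value occurring in $\jbold$ occurs exactly twice, and
let $F(\jbold)=0$ otherwise. Let $A$ have zeros on the diagonal and $1/N$
everywhere else. Then $\Phi$ is invariant, $|\Phi|_\infty\leq1$,
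$\normnc{A}_2\leq1$, and
$$\Phi(A,\dots,A)=d_\ell\,\frac{N(N-1)\cdots(N-\ell+1)}{N^\ell}
\longrightarrow d_\ell\qquad(N\rightarrow\infty).$$

\end{document}
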